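\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\mlsc}{\textsf{MLSC}}
\newcommand{\search}{\textsf{SEARCH}}
\newcommand{\algtree}{\textsf{ALG-TREE}}

\title{Minimum Latency Submodular Cover by Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Minimum Latency Submodular Cover problem (\mlsc), a path from a given root in a metric $(V,d)$ must cover several monotone submodular functions, and the sum of their cover times is to be minimized. Im, Nagarajan and van der Zwaan proved that \mlsc{} has a polynomial time $O(\log\frac1\eps\cdot\log^{2+\delta}|V|)$-approximation for every constant $\delta>0$, where $\eps$ is the least positive marginal value of the functions. Their proof rests on a recursive greedy algorithm for Polymatroid Steiner Tree.

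We give a short proof in which that algorithm is replaced by a depth-first search that discards unprofitable branches. The only result used without proof is the standard embedding of a metric into trees. The proof also removes $\delta$: the ratio is $O(\log\frac1\eps\cdot\log^2|V|)$, and the algorithm is deterministic.
\end{abstract}

\section{Introduction}

Suppose that one sequence of items has to serve many users, each of whom waits until the items seen so far satisfy a submodular requirement. If every item takes unit time, minimizing the total wait is the Submodular Ranking problem of Azar and Gamzu~\cite{AG11}. Im, Nagarajan and van der Zwaan~\cite{INZ} let the time between consecutive items be their distance in a metric. The resulting problem, \mlsc, contains Group Steiner Tree as well as Submodular Ranking.

The approximation guarantee of~\cite{INZ} is proved in two layers. The outer layer reduces \mlsc{} to a bicriteria version of Submodular Orienteering. The inner layer, quoted from Calinescu and Zelikovsky~\cite{CZ05} and Chekuri, Even and Kortsarz~\cite{CEK06}, solves that problem. Most of the work is in the inner layer, which embeds the metric into a tree, reduces the height and the degrees of the tree, and runs a recursive greedy algorithm over geometrically spaced guesses. In this paper we keep the tree embedding and prove everything else from scratch, in about two pages.

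\subsection{Problem Definitions}

For a set function $g$, write $g(X\mid S):=g(S\cup X)-g(S)$. We use two standard properties of a monotone submodular function: $g(X\mid S)$ is non-increasing in $S$, and it is subadditive in $X$. All functions are accessed through value oracles.

\medskip\noindent
\textbf{Minimum Latency Submodular Cover (\mlsc):} An instance has a metric $(V,d)$ on $n$ vertices, a root $r\in V$, and monotone submodular functions $f_1,\dots,f_m:2^V\to[0,1]$ with $f_i(V)=1$. A solution is a path that starts at $r$. The \emph{cover time} of $f_i$ is the distance travelled when the set $S$ of visited vertices first satisfies $f_i(S)=1$. The \emph{cost} of the path is the sum of the $m$ cover times, and $\opt$ is the minimum cost.

\medskip
Let $\eps$ be the least positive marginal value $f_i(\{v\}\mid S)$. Since $1-f_i(S)=f_i(V\mid S)$ is a sum of marginal values,
\begin{equation}\label{eq:eps}
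f_i(S)<1\quad\Longrightarrow\quad 1-f_i(S)\ge\eps .
\end{equation}
Vertices at distance zero can be merged without affecting~\eqref{eq:eps}, so we take all distances to be positive. Throughout,
\[
\alpha:=1+\ln\tfrac1\eps \qquad\text{and}\qquad h:=1+\log_2 n .
\]
As usual, $\log\frac1\eps$ inside $O(\cdot)$ stands for $\alpha$.

\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
\mlsc{} has a deterministic polynomial time $O(\log\frac1\eps\cdot\log^2 n)$-approximation algorithm.
\end{theorem}

This implies the main theorem of~\cite{INZ} (Theorem~1.1 there) for all $\delta>0$ at once. We do not revisit the other two results of that paper, on Latency Covering Steiner Tree and on stochastic ranking.

The algorithm is greedy. It embeds the metric into a tree, and then repeatedly tours a subtree whose ratio of length to residual coverage is nearly the smallest possible. The new step is the way this subtree is found. Fix a price $\lambda$ per unit of coverage. We walk down a heavy path, explore its side branches recursively, and keep the longest prefix of the path whose length is paid for by the coverage collected along it, side branches included. Two observations make up the analysis.
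\begin{itemize}
\item What we keep is cheap: a unit of coverage pays only for the heavy paths above it, and there are at most $h$ of them.
\item What we discard is worth little: if a competing subtree goes further down the path than we do, then the coverage we gave up is worth less than the length of path that the competitor must buy.
\end{itemize}
Each node is visited once per price. Nothing is guessed, and neither the height nor the degrees of the tree have to be reduced.

The latency analysis is then one charging argument. It needs no length budgets, doubling phases or recurrence, and the algorithm does not need to know $\eps$.

\subsection{Previous Work}

The normalized residual coverage function and the logarithmic estimate in Claim~\ref{cl:log} are due to Azar and Gamzu~\cite{AG11}. Applying that function to whole paths is the idea of~\cite{INZ}. Greedy selection by approximate density is a standard method for min-sum problems~\cite{FLT04,HHL}. Al-Thani, Cui and Nagarajan~\cite{ACN} sharpened the analysis of~\cite{INZ} in a stochastic setting without a metric, by comparing the greedy solution at every time $t$ with the optimum at a fixed fraction of $t$. Our charging argument is a discrete version of their comparison, and we do not claim the idea as new.

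For Group Steiner Tree, Garg, Konjevod and Ravi~\cite{GKR00} obtained a polylogarithmic ratio by LP rounding. The combinatorial algorithm of~\cite{CEK06} loses a further factor of $\log^\delta n$, and so does its extension to submodular functions in~\cite{CZ05}. The bounds of~\cite{CZ05} are still the ones used in recent work~\cite{CJKZZ24,CGKUW26}. For Submodular Orienteering with a hard budget, see~\cite{CP05,R26}.

Our search combines familiar devices: heavy paths~\cite{ST83}, acceptance by a threshold on marginal value~\cite{BV14}, pruning of unprofitable branches as in prize-collecting Steiner tree~\cite{JMP00}, and recursion on the current marginal function~\cite{CEK06,CP05}. The price is updated in the manner of Dinkelbach~\cite{D67}. We have not seen the resulting procedure, or Lemma~\ref{lem:search}, in the literature.

\subsection{Organization}

Section~\ref{sec:search} finds a dense subtree of a tree. Section~\ref{sec:mlsc} uses it to approximate \mlsc{} on trees, and then proves Theorem~\ref{thm:main}.

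\section{Finding a Dense Subtree}\label{sec:search}

In this section $H$ is a tree with root $r$, positive edge lengths and at most $n$ leaves, and $g$ is a non-negative monotone submodular function on its nodes. We identify subtrees with their node sets. Let $c(v)$ be the length of the edge from $v$ to its parent, with $c(r)=0$, and let $c(X):=\sum_{v\in X}c(v)$. The set $H_v$ consists of $v$ and its descendants. A \emph{$v$-subtree} is a connected subset of $H_v$ that contains $v$. In particular, $c(T)$ is the total edge length of an $r$-subtree $T$.

The procedure below runs with a fixed price $\lambda>0$.

\begin{algorithm}[h!]
\caption{$\search(v,S)$}
\textbf{INPUT}: A node $v$ and a set $S$ of nodes.
\begin{algorithmic}[1]
\State Let $v=v_1,\dots,v_q$ be the path from $v$ to a leaf that always moves to a child $u$ for which $H_u$ has the most leaves. Let $\ell_j:=c(v_1)+\dots+c(v_j)$ and $\ell_0:=0$.
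\State $S_0\gets S$
\For{$j=1,\dots,q$}
  \State $S_j\gets S_{j-1}\cup\{v_j\}$
  \State \textbf{for} each child $u$ of $v_j$ that is not on the path \textbf{do} $S_j\gets\search(u,S_j)$
\EndFor
\State \label{ln:test} Let $p$ be the largest index in $\{0,\dots,q\}$ with $\ell_p\le\lambda\, g(S_p\mid S)$.
\end{algorithmic}
\textbf{OUTPUT}: The set $S_p$.
\end{algorithm}

The index $0$ always passes the test in Line~\ref{ln:test}, so $p$ exists. Each node of $H_v$ lies on the path of exactly one call, so the procedure evaluates $g$ only $O(|H_v|)$ times.

\begin{lemma}\label{lem:search}
Let $H_v$ have $b$ leaves. Then $\search(v,S)$ returns $S\cup T$, where $T$ is empty or a $v$-subtree, and
\begin{enumerate}
\item[(a)] $c(T)\le(1+\log_2 b)\,\lambda\, g(T\mid S)$;
\item[(b)] $\lambda\, g(Q\mid S\cup T)\le c(Q)$ for every $v$-subtree $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $b$. By the choice of the path, each recursive call is made at a node $u$ for which $H_u$ has at most $b/2$ leaves. (For $b=1$ there are no such calls.) So the lemma holds for these calls. Hence $S=S_0\subseteq S_1\subseteq\dots\subseteq S_q$, and $S_p=S\cup T$, where $T$ consists of $v_1,\dots,v_p$ and the subtrees added by the calls in the first $p$ iterations.

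(a) The nodes $v_1,\dots,v_p$ cost $\ell_p\le\lambda\,g(T\mid S)$, by Line~\ref{ln:test}. A subtree added by a recursive call costs at most $(\log_2 b)\lambda$ times the increase in $g$ that it causes. These increases occur one after another as the set grows from $S$ to $S_p$, so they sum to at most $g(T\mid S)$. Adding the two bounds gives~(a).

(b) The subtree $Q$ meets the path in a prefix $v_1,\dots,v_x$. The rest of $Q$ is a disjoint union of $u$-subtrees $Q_u$, where each $u$ is an off-path child of one of $v_1,\dots,v_x$. The set $S_x$ contains $v_1,\dots,v_x$, and it contains the output of the call at each such $u$. By submodularity and part~(b) for those calls,
\begin{equation}\label{eq:side}
\lambda\,g(Q\mid S_x)\;\le\;\sum_u\lambda\,g(Q_u\mid S_x)\;\le\;\sum_u c(Q_u)\;=\;c(Q)-\ell_x .
\end{equation}
If $x\le p$, then $S_x\subseteq S_p$, and~(b) follows from~\eqref{eq:side}. If $x>p$, then $x$ failed the test, so $\lambda\,g(S_x\mid S)<\ell_x$. As $S\subseteq S_p\subseteq S_x$, monotonicity and~\eqref{eq:side} give
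\[
\lambda\,g(Q\mid S_p)\;\le\;\lambda\bigl(g(Q\cup S_x)-g(S)\bigr)\;=\;\lambda\,g(S_x\mid S)+\lambda\,g(Q\mid S_x)\;<\;c(Q). \qedhere
\]
\end{proof}

Lowering the price until the search finds nothing of value yields a subtree of nearly optimal density.

\begin{lemma}\label{lem:dense}
Suppose that $g(\{r\})=0<g(H)$. In polynomial time we can find an $r$-subtree $T$ with $g(T)>0$ and
\[
c(T)\,g(Q)\;\le\;2h\,c(Q)\,g(T)\qquad\text{for every $r$-subtree } Q .
\]
\end{lemma}

\begin{proof}
Start with $T=H$. Set $\lambda:=c(T)/(2h\,g(T))$ and compute $T':=\search(r,\emptyset)$.

If $g(T')>0$, then Lemma~\ref{lem:search}(a) gives $c(T')/g(T')\le h\lambda=\frac12\,c(T)/g(T)$. In this case replace $T$ by $T'$ and repeat. The ratio $c(T)/g(T)$ starts at $c(H)/g(H)$ and is always at least $c_{\min}/g(H)$, where $c_{\min}$ is the least edge length. So there are at most $\log_2(c(H)/c_{\min})$ replacements.

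If $g(T')=0$, output $T$. By Lemma~\ref{lem:search}(b), every $r$-subtree $Q$ has $\lambda\,g(Q)\le\lambda\,g(Q\mid T')\le c(Q)$. Substituting the value of $\lambda$ gives the claimed inequality.
\end{proof}

\section{Minimum Latency Submodular Cover}\label{sec:mlsc}

We begin with tree metrics. Let $H$ be a tree with positive edge lengths whose nodes include $V$, and let $d_H$ be its distance function. Root $H$ at $r$ and repeatedly delete leaves outside $V$, so that at most $n$ leaves remain. Extend each $f_i$ to sets of nodes by ignoring the nodes outside $V$. Let $\opt_H$ be the optimal cost in the metric $(V,d_H)$.

\begin{algorithm}[h!]
\caption{\algtree}
\textbf{INPUT}: The tree $H$, the root $r$ and the functions $f_1,\dots,f_m$.
\begin{algorithmic}[1]
\State $U_0\gets\{r\}$
\For{$k=1,2,\dots$, as long as $R_k:=\{i: f_i(U_{k-1})<1\}$ is non-empty}
  \State Define $\displaystyle g_k(X):=\sum_{i\in R_k}\frac{f_i(X\mid U_{k-1})}{1-f_i(U_{k-1})}$.
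  \State Apply Lemma~\ref{lem:dense} to $g_k$, obtaining an $r$-subtree $T_k$.
  \State Walk along an Euler tour of $T_k$ from $r$ back to $r$, and set $U_k\gets U_{k-1}\cup T_k$.
\EndFor
\end{algorithmic}
\textbf{OUTPUT}: The path through the visited vertices of $V$, in order of first visit.
\end{algorithm}

Each $g_k$ is non-negative, monotone and submodular, with $g_k(\{r\})=0$ and $g_k(H)=|R_k|>0$. So Lemma~\ref{lem:dense} applies. Since $g_k(T_k)>0$, every round reaches a new vertex of $V$, and there are fewer than $n$ rounds.

\begin{theorem}\label{thm:tree}
The path returned by \algtree{} has cost at most $16h\alpha\cdot\opt_H$ in the metric $d_H$.
\end{theorem}

Round $k$ of the walk takes time $\tau_k:=2c(T_k)$ and ends at time $t_k:=\tau_1+\dots+\tau_k$. Let $C_i:=\sum_{k:\,i\in R_k}\tau_k$. This is the end of the round in which $f_i$ becomes covered, or $0$ if $r$ alone covers it. By the triangle inequality, the cost of the output is at most $A:=\sum_i C_i$.

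\begin{claim}\label{cl:log}
$\sum_k t_k\,g_k(T_k)\le\alpha A$.
\end{claim}

\begin{proof}
Fix $i\in R_1$, let $K$ be the last round with $i\in R_K$, and put $y_k:=1-f_i(U_k)$. Then $y_0\le1$ and $y_K=0$, and $y_{K-1}\ge\eps$ by~\eqref{eq:eps}. In each round $k\le K$ we have $t_k\le C_i$, and $f_i$ contributes $1-y_k/y_{k-1}$ to $g_k(T_k)$. Using $1-z\le\ln\frac1z$, its total contribution to the left-hand side is at most
\[
C_i\sum_{k=1}^{K}\Bigl(1-\frac{y_k}{y_{k-1}}\Bigr)\;\le\;C_i\Bigl(1+\sum_{k=1}^{K-1}\ln\frac{y_{k-1}}{y_k}\Bigr)\;=\;C_i\Bigl(1+\ln\frac{y_0}{y_{K-1}}\Bigr)\;\le\;\alpha\,C_i .
\]
Summing over $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Fix an optimal path for $d_H$, with cover times $C_i^*$, and let $L:=8h\alpha$. Call $i$ \emph{late} in round $k$ if $i\in R_k$ and $C_i^*\le t_k/L$. Let $N_k$ be the number of late indices in round $k$. The rounds in which $i$ is in $R_k$ but is not late all end before time $LC_i^*$, so together they last at most $LC_i^*$. Therefore
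\begin{equation}\label{eq:late}
A\;\le\;L\cdot\opt_H+\sum_k\tau_kN_k .
\end{equation}
The vertices that the optimal path reaches by time $t_k/L$ span an $r$-subtree $Q$ with $c(Q)\le t_k/L$. Every late $i$ has $f_i(Q)=1$, and so contributes $1$ to $g_k(Q)$. By Lemma~\ref{lem:dense},
\[
\tau_kN_k\;\le\;2c(T_k)\,g_k(Q)\;\le\;4h\,c(Q)\,g_k(T_k)\;\le\;\frac{t_k\,g_k(T_k)}{2\alpha}.
\]
Claim~\ref{cl:log} now bounds the sum in~\eqref{eq:late} by $A/2$. Hence $A\le 2L\cdot\opt_H=16h\alpha\cdot\opt_H$.
\end{proof}

For general metrics we use the tree embedding of Fakcharoenphol, Rao and Talwar. Its deterministic form comes from combining it with the method of Charikar, Chekuri, Goel, Guha and Plotkin.

\begin{theorem}[\cite{FRT04,CCGGP98}]\label{thm:frt}
Given an $n$-point metric $(V,d)$, one can compute in deterministic polynomial time a probability distribution on polynomially many trees $H$, each with positive edge lengths and with $V$ among its nodes, such that for all $u,v\in V$,
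\[
d(u,v)\le d_H(u,v)\ \text{ for every } H,\qquad\text{and}\qquad \mathbb{E}[d_H(u,v)]\le O(\log n)\cdot d(u,v).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \algtree{} on every tree of Theorem~\ref{thm:frt}, and return the path that is cheapest under $d$.

For a fixed order of the vertices, the cost is a linear combination of distances, with non-negative coefficients that do not depend on the metric. Applying this to an optimal order for $d$ gives $\mathbb{E}[\opt_H]\le O(\log n)\cdot\opt$. So some tree $H$ in the support has $\opt_H\le O(\log n)\cdot\opt$. Since $d\le d_H$, Theorem~\ref{thm:tree} shows that the path found for this tree costs at most $16h\alpha\cdot\opt_H=O(\alpha\log^2n)\cdot\opt$ under $d$.
\end{proof}

\section{Conclusion}

The ratio in Theorem~\ref{thm:main} has three logarithmic factors. One comes from the tree embedding, one from the number of heavy paths above a node, and one from Claim~\ref{cl:log}.

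The case $m=1$ gives a result for Polymatroid Steiner Tree, where we seek a shortest rooted tree $T$ with $f(T)=f(V)$ for an integer-valued monotone submodular function $f\ge0$. Take $f_1=f/f(V)$, so that $\eps\ge1/f(V)$, and recall that rooted paths and rooted trees convert into each other at a loss of at most a factor two. Theorems~\ref{thm:tree} and~\ref{thm:main} then give ratios $O(\log n\cdot\log f(V))$ on trees and $O(\log^2n\cdot\log f(V))$ in general. These remove the factor $\log^\delta n$ from the bounds of~\cite{CZ05}. Whether the loss from the tree embedding can be avoided in polynomial time is a question we leave open.

\end{document}
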